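\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\gb}{\bar\gamma}
\newcommand{\cR}{{\cal R}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Semi-Exclusive Production of Photons:\\ The Photon Vertex at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-exclusive photon production, $\gamma+p\to\gamma+Y$ at large momentum transfer, is driven by gluon exchange. The coupling of the photons to the gluon ladder has so far been included only at lowest order. We derive it at next-to-leading order (NLO) for all helicities, conformal spins and spacelike photon virtualities, by transforming the coordinate space impact factor of Balitsky and Chirilli to non-zero momentum transfer. For real photons the result is in closed form. We also correct the published NLO coefficient of conformal spin two.

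At leading logarithmic accuracy the full vertex gives a larger cross section than the one used in the HERA feasibility study, by a factor 1.69 in the two-gluon limit. At asymptotic energy and fixed coupling the ratio of the helicity flip and non-flip amplitudes is independent of the target, and we obtain it completely at NLO: $[1+(8\ln2-256/99)N_c\as/\pi]/11$. The normalization of the cross section at this order also requires the proton vertex in the same scheme, which we do not compute.
\end{abstract}

\maketitle

\section{Introduction}

A photon which receives a large transverse momentum from a proton, while keeping nearly all its energy, resolves a single parton. In the semi-exclusive limit $\Lambda_{QCD}^2\ll -t,M_Y^2\ll W^2$ of $\gamma p\to\gamma Y$, where $W$ is the $\gamma p$ energy, the cross section takes the form \cite{BDHP}
\begin{equation}
\frac{d\sigma}{dt\,dx_s}=\sum_{i=q,\bar q,g}f_{i/p}(x_s,-t)\,\frac{d\sigma}{dt}(\gamma i\to\gamma i),
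\qquad x_s=\frac{-t}{M_Y^2-t},\qquad \hat s=x_sW^2 .
\label{fact}
\end{equation}
Hoyer, Maul and Metz \cite{HMM} found that this regime is accessible at HERA for $W^2/M_Y^2\gtrsim10$ and $-t\gtrsim4\ {\rm GeV}^2$. They also found that the BFKL gluon ladder, extrapolated down to these energies, outweighs lowest order Compton scattering throughout. The predicted rate is thus set by the ladder amplitude. They took it at leading logarithmic (LL) accuracy, with conserved photon helicity and conformal spin $n=0$. The process was later measured by H1 \cite{H1}.

Two-gluon exchange in this reaction was studied in Ref.~\cite{GI}. The leading order (LO) coupling of the photons to the ladder was calculated for $n=0$ by Ivanov and W\"usthoff \cite{IW} and by Evanson and Forshaw \cite{EF}, and for all $n$ by Munier and Navelet \cite{MN}. Later analyses have added NLO corrections to the BFKL eigenvalue \cite{GS,BG}. The most recent one \cite{BG} still uses the LO photon vertex with $n=0$, and calls for its NLO correction.

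The NLO correlator of two currents at high energy was obtained in coordinate space by Balitsky and Chirilli \cite{BC1,BC}. They transformed it to momentum space for forward scattering of virtual photons, where it has been applied to $\gamma^*\gamma^*$ collisions \cite{CK,IMP}. Semi-exclusive scattering requires the opposite limit, with real photons and large $-t$. To our knowledge the NLO vertex has not been given in momentum space at any $t\neq0$.

We shall derive this vertex. Our tool is the impact parameter representation of Cornalba, Costa and Penedones \cite{CCP}, which has been applied to virtual Compton scattering at strong coupling \cite{CD}. It reduces the problem to three functions, which we determine at NLO. For the third one we repeat a projection made in Ref.~\cite{BC} and find a different result. We then give the complete LL cross section, and an azimuthal asymmetry whose high energy limit is fixed at NLO by the photon vertex alone.

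Throughout, quarks are massless and $N_c=3$. We neglect power corrections and the exchange of more than one ladder.

\section{Subprocess Amplitudes}

The incoming and outgoing photons have virtualities $Q^2,Q'^2\ge0$ and light-cone helicities $\lambda,\lambda'$. Their plus momentum is $q^+=W/\sqrt2$. The transfer $\bm\Delta=\bm q-\bm q'$ lies along the first axis, and $t=-\Delta^2$. Transverse vectors are also written as complex numbers, $b=b_1+ib_2$. We set $\ab=N_c\as/\pi$ and
\begin{gather}
\gamma=\tfrac12+i\nu,\qquad \gb=1-\gamma,\qquad v=\gamma\gb=\nu^2+\tfrac14,\qquad h=\frac1v-2,\qquad B_\gamma=\frac{\Gamma^2(\gb)}{\Gamma(2\gb)},\nonumber\\
\chi_0=2\psi(1)-\psi(\gamma)-\psi(\gb),\qquad \chi_{\pm2}=\chi_0-\frac1v,\qquad
S=1+\frac{2\pi^2}{3}-\frac{2\pi^2}{\cosh^2\pi\nu}.
\end{gather}

The target enters through the M\"obius covariant (``composite'') dipole operator ${\cal U}_a$, defined in Eqs.~(17) and (20) of Ref.~\cite{BC}. Its parameter $a$ separates the photon and target rapidities, and this defines our factorization scheme. We expand its matrix element in the conformal eigenfunctions \cite{Lip},
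\begin{gather}
\langle Y|{\cal U}_a(\bm r_1,\bm r_2)|p\rangle=\sum_n\int d\nu\,d^2r_0\;\tau_n(\nu,\bm r_0)\left(\frac a{a_t}\right)^{\omega/2}E^{n,\nu},
\qquad a_t=e^{-2\gamma_E}\frac{W^2}{-t},\nonumber\\
E^{n,\nu}=\left|\frac{r_{12}}{r_{10}r_{20}}\right|^{2\gamma}\left(\frac{r_{12}\,\bar r_{10}\bar r_{20}}{\bar r_{12}\,r_{10}r_{20}}\right)^{n/2}.
\label{expand}
\end{gather}
Here $r_{ij}=r_i-r_j$ and $\gamma_E$ is Euler's constant. All large logarithms reside in $\tau_n$. The photon vertex probes only $a\sim a_t$, so the LO eigenvalue $\omega=\ab\chi_n$ suffices in \eq{expand}. The running of the coupling affects the vertex only beyond NLO \cite{BC}.

With amplitudes normalized to $d\sigma/dt=\sum_{\lambda,\lambda'}|{\cal A}_{\lambda'\lambda}|^2/32\pi$ for real photons, our result is
\begin{align}
{\cal A}_{\lambda'\lambda}&=\frac{2\alpha N_c}{\pi}\sum_qe_q^2\sum_{n=0,\pm2}\int d\nu\;V^{(n)}_{\lambda'\lambda}\,\tilde\tau_n,
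\qquad \tilde\tau_n=\int d^2r_0\,e^{i\bm\Delta\cdot\bm r_0}\tau_n,
\label{amp}\\
V^{(n)}_{\lambda'\lambda}&=\int d^2b\,e^{i\bm\Delta\cdot\bm b}\int_0^\infty\frac{d\rho}{\rho}\,
w_{\lambda'}(Q'\rho)\,w_\lambda(Q\rho)\;e_{\lambda'}^*\cdot M^{(n)}\cdot e_\lambda .
\label{master}
\end{align}
The profiles are $w_\pm(x)=xK_1(x)$ and $w_0(x)=xK_0(x)$. The polarizations are the three-vectors $e_\pm=(e_1\pm ie_2)/\sqrt2$ and $e_0=-ie_3$. With $D=\rho^2+|b|^2$ the $3\times3$ matrices are
\begin{gather}
\begin{pmatrix}M^{(0)}\\ M^{(2)}\end{pmatrix}
=B_\gamma\left(\frac{e^{\gamma_E}\Delta\rho}{2}\right)^{\omega}\left(\frac\rho D\right)^{2\gamma}
\begin{pmatrix}\frac23c_0\,{\bf1}-\frac{\gamma}{3-2\gamma}\,c_1\left(\ell\ell-\frac13{\bf1}\right)\\[1mm]
-\frac{\gb}{3-2\gamma}\,c_2\,mm\end{pmatrix},
\label{M}\\
\ell=\frac{(|b|^2-\rho^2)e_3-2\rho\,\bm b}{D},\qquad
m=\frac{\bar b^2e_+-\rho^2e_-+\sqrt2\rho\,\bar b\,e_3}{D}.\nonumber
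\end{gather}
The matrix $M^{(-2)}$ follows by $m\to m^*$. The whole NLO correction is contained in $\omega$ and in the coefficients $c_k=1+\as/\pi+\ab d_k/2$, where
\begin{equation}
d_0=S+\chi_0^2-\frac2v+\frac{h}{v+2},\qquad
d_1=S+\chi_0^2-\frac2v-\frac{5h}{v+2},\qquad
d_2=S+\chi_2^2+\frac{2h}{v}.
\label{dk}
\end{equation}
In this section we first derive Eqs.~(\ref{amp})--(\ref{dk}), and then carry out the integrals for real photons.

\subsection{The Current Correlator}

We begin by stating what we take from Ref.~\cite{BC}. Let $p_1,p_2$ be null vectors along the beams, with $2p_1\cdot p_2=W^2$, and let $x^2=2x^+x^--\bm x^2$. Define
\begin{equation}
\zeta(\bm r)=\frac{p_1}{W^2}+\bm r^2p_2+r_\perp,\qquad
\kappa_x=\frac1{\sqrt2x^+}\left(\frac{p_1}{W^2}-x^2p_2+x_\perp\right),
\end{equation}
together with $\zeta_i=\zeta(\bm r_i)$ and $\kappa=\kappa_x-\kappa_y$. For $x^+>0>y^+$ the product of currents is, up to a constant,
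\begin{equation}
T\{j_\mu(x)j_{\mu'}(y)\}\propto\frac1{(x^+y^+)^2}\,\frac{\partial\kappa_x^\alpha}{\partial x^\mu}\frac{\partial\kappa_y^\beta}{\partial y^{\mu'}}\,\Pi_{\alpha\beta}(\kappa).
\label{corr}
\end{equation}
The tensor $\Pi$ is conserved, M\"obius covariant and linear in ${\cal U}_a$, which is taken at $a=-1/\kappa^2$.

Put $u=\omega/2$. For the component $(a/a_t)^uE^{0,\nu}$ of the dipole, Eqs.~(29)--(31) of Ref.~\cite{BC} read
\begin{equation}
\Pi=B_\gamma\Gamma(1+\gamma)\Gamma(2-\gamma)\frac{(-\kappa^2a_t)^{-u}}{(\kappa^2)^3}
\left[\frac{\kappa^2}{(2\kappa\cdot\zeta_0)^2}\right]^\gamma
\sum_{i=1}^5T_i\left[1+\frac\as\pi+\frac\ab2(F+f_i)\right],
\label{Pi}
\end{equation}
where $F=S-2\gamma_E\chi_0+(\chi_0-2)/v$. We denote by $(t_1,t_2,t_3,t_4)$ the tensor
\[
t_1\,g+t_2\,\frac{\kappa\kappa}{\kappa^2}+t_3\,\frac{\kappa\zeta_0+\zeta_0\kappa}{\kappa\cdot\zeta_0}+t_4\,\frac{\kappa^2\,\zeta_0\zeta_0}{(\kappa\cdot\zeta_0)^2}.
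\]
In this notation
\begin{align}
T_1&=\tfrac43v\,(1,-1,0,0), & f_1&=\chi_0/v,\nonumber\\
T_2&=(0,8,0,0), & f_2&=\chi_0+h/2,\nonumber\\
T_3&=4\gamma\,(0,-2,1,0), & f_3&=\chi_0/2,\label{Ti}\\
T_4&=\tfrac{2\gamma v}{3(3-2\gamma)}\,(1,2,-3,3), & f_4&=(3h-2\chi_0)/v,\nonumber\\
T_5&=-2(v+2)\,(1,0,0,0), & f_5&=(3\chi_0+h)/(v+2).\nonumber
\end{align}
Current conservation requires of the sum in \eq{Pi} that
\begin{equation}
2(\gamma-3-u)(t_1+t_3)=(3+2u)\,t_2,\qquad (\gamma-2-u)\,t_4=\gamma t_1+(1+u)\,t_3 .
\label{ward}
\end{equation}
Both conditions hold through ${\cal O}(\as)$. They imply that such a tensor is fixed by its trace $4t_1+t_2+2t_3$ and by $t_2$, which measures $\zeta_0\cdot\Pi\cdot\zeta_0$.

\subsection{Transformation to Momentum Space}

Following Ref.~\cite{CCP} we Fourier transform with respect to $\kappa$. The conjugate vector $P$ runs over the forward light cone, which we parametrize as
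\begin{equation}
P=\sqrt2k^+\left[\zeta(\bm b)+\rho^2p_2\right],\qquad P^2=2(k^+\rho)^2,\qquad d^4P\propto(k^+)^3dk^+d^2b\,\rho\,d\rho .
\end{equation}
An orthonormal basis transverse to $P$ is $\varepsilon_i=\partial\zeta(\bm b)/\partial b_i$ $(i=1,2)$ and $\varepsilon_3=2\rho p_2-P/(\sqrt2k^+\rho)$. We write the conserved tensor as
\begin{equation}
\Pi^{\alpha\beta}(\kappa)\propto\int d^4P\,e^{iP\cdot\kappa}\,P^2\sum_{i,j=1}^3\varepsilon_i^\alpha\varepsilon_j^\beta M_{ij}.
\label{spectral}
\end{equation}
The matrix $M$ is constructed explicitly below.

The dependence on $x$ and $y$ in \eq{corr} now factorizes, with
\begin{gather}
\Phi\equiv P\cdot\kappa_x=k^+\left[\frac{(\bm x-\bm b)^2+\rho^2}{2x^+}-x^-\right],\nonumber\\
\varepsilon_i\cdot\kappa_x=\frac{b_i-x_i}{\sqrt2x^+},\qquad
\varepsilon_3\cdot\kappa_x=\frac1{\sqrt2}\left(\frac\rho{x^+}-\frac{\Phi}{k^+\rho}\right).
\end{gather}
We contract with the photon wave $\epsilon^\mu e^{iq'\cdot x}$ in the gauge $\epsilon^+=0$. For a transverse photon the $\varepsilon_3$ term is a total derivative along $\epsilon$, and vanishes because $\epsilon\cdot q'=0$. The $\varepsilon_i$ terms give $-\epsilon^i/(\sqrt2x^+)$. For a longitudinal photon $\epsilon\cdot\partial=(Q'/q^+)\,\partial/\partial x^-$, so that only $\varepsilon_3$ contributes, with the factor $Q'/(\sqrt2q^+\rho)$.

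The $x^-$ integral sets $k^+=q^+$. The $\bm x$ integral is Gaussian and supplies $x^+e^{-i\bm q'\cdot\bm b}$. What remains is
\begin{equation}
\int_0^\infty\frac{dx^+}{(x^+)^{1+l}}\exp\left(\frac{iq^+\rho^2}{2x^+}-\frac{iQ'^2x^+}{2q^+}\right)=2\left(\frac{iQ'}{q^+\rho}\right)^lK_l(Q'\rho),
\end{equation}
with $l=1$ for a transverse and $l=0$ for a longitudinal photon. The outgoing photon thus contributes $e^*_{\lambda'}w_{\lambda'}(Q'\rho)\,e^{-i\bm q'\cdot\bm b}/\rho^2$, times a constant which is the same for all helicities. The incoming photon gives the conjugate form. Combining both with $P^2d^4P$ we obtain \eq{master}.

The form of $M$ follows from symmetry. Translate $\bm r_0$ to the origin and send it to infinity by $r\to-1/r$, which acts as $(b,\rho)\to(-\bar b,\rho)/D$. The eigenfunction becomes $|r_{12}|^{2\gamma}(r_{12}/\bar r_{12})^{n/2}$. In this frame translations and dilatations imply $M\propto\rho^{2\gamma}$ at fixed $P^2$, and the homogeneity of $\Pi$ in $\kappa$ implies $M\propto(P^2)^u$.

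Rotations require $M$ to carry helicity $n$ around $e_3$. Together with reflections this allows ${\bf1}$ and $e_3e_3$ for $n=0$, only $e_\pm e_\pm$ for $n=\pm2$, and nothing for $|n|>2$. The counting for $n=0$ is that of Refs.~\cite{CCP,HM}. Odd $n$ drop out by the symmetry $\bm r_1\leftrightarrow\bm r_2$. Undoing the inversion turns $e_3$ and $e_+$ into $\ell$ and $m$, which gives the structure of \eq{M}.

The overall constant is fixed by the LO dipole formula. For a quark with momentum fraction $\xi=1-\bar\xi$ one has $\rho^2=\xi\bar\xi\,|r_{12}|^2$. The standard photon wave functions then give Eqs.~(\ref{amp}) and (\ref{master}) for $\bm r_0\to\infty$, with $M$ equal to the average of the dipole amplitude over $\xi$ and over the direction $\hat r$ of $\bm r_{12}$. The weight is $\delta_{ij}-4\xi\bar\xi\,\hat r_i\hat r_j$ for transverse photons and $4\xi\bar\xi$ for longitudinal ones. Since
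\[
\int_0^1d\xi\,(\xi\bar\xi)^{-\gamma}=B_\gamma,\qquad \int_0^1d\xi\,(\xi\bar\xi)^{1-\gamma}=\frac{\gb B_\gamma}{2(3-2\gamma)},
\]
this is \eq{M} with $c_k=1$ and $\omega=0$.

\subsection{Conformal Spin Zero}

It suffices to match the trace and the $\zeta_0\zeta_0$ projection of Eqs.~(\ref{Pi}) and (\ref{spectral}). According to \eq{Ti} the trace and $t_2$ have the LO values $-4(v+2)$ and $4\gb(2-\gamma)(3-\gamma)/(3-2\gamma)$. Apart from $\as/\pi$, their relative corrections in units of $\ab/2$ are
\begin{equation}
F_{\rm tr}=F+\frac{3\chi_0+h}{v+2},\qquad
F_{\zeta\zeta}=F+\frac{\chi_0}{2-\gamma}+\frac{\chi_0}{3-\gamma}+\frac{h}{\gb(2-\gamma)}.
\end{equation}

In \eq{spectral} the two projections select ${\rm tr}\,M$ and $\ell\cdot M\cdot\ell$. Both lead to the scalar integral
\begin{equation}
\int d^4P\,e^{-P\cdot X}\frac{(P^2)^k}{(2P\cdot\zeta_0)^l}=2\pi\,4^{k+1-l}\,\Gamma(k+1)\Gamma(k+2-l)\,\frac{(X^2)^{l-k-2}}{(X\cdot\zeta_0)^l},\qquad X=-i\kappa,
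\label{laplace}
\end{equation}
which is elementary in light-cone coordinates in the rest frame of $X$. The trace has $(k,l)=(1+\gamma+u,2\gamma)$ and yields $\Gamma(2+\gamma+u)\Gamma(3-\gamma+u)$. The other projection has $(k,l)=(\gamma+u,2\gamma-2)$ and yields $\Gamma(1+\gamma+u)\Gamma(4-\gamma+u)$. In both, the factor $(-\kappa^2a_t)^{-u}$ corresponds to $(P^2/4a_t)^u=(e^{\gamma_E}\Delta\rho/2)^\omega$.

At $u=0$ this reproduces the LO matrix found above. We next expand the $\Gamma$ functions in $u=\ab\chi_0/2$, using $\psi(1+\gamma)+\psi(2-\gamma)=-2\gamma_E-\chi_2$. The corrections to ${\rm tr}\,M$ and $\ell\cdot M\cdot\ell$ become
\begin{align}
d_0&=F_{\rm tr}-\chi_0\left[\psi(2+\gamma)+\psi(3-\gamma)\right]=S+\chi_0^2-\frac2v+\frac h{v+2},\nonumber\\
d_\ell&=F_{\zeta\zeta}-\chi_0\left[\psi(1+\gamma)+\psi(4-\gamma)\right]=S+\chi_0^2-\frac2v+\frac h{\gb(2-\gamma)}.
\end{align}
\eq{M} implies $3\gb\,d_\ell=(3-2\gamma)d_0-\gamma d_1$, which gives $d_1$ in \eq{dk}. Unlike $d_\ell$, both $d_0$ and $d_1$ are even in $\nu$. This is a check, since $\nu$ and $-\nu$ label equivalent representations.

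\subsection{Conformal Spin Two}

For $n=2$ there is a single tensor, multiplied by $1+\as/\pi+\ab F_6/2$. We calculate $F_6$ from the kernel in Eqs.~(21)--(23) of Ref.~\cite{BC}. Terms proportional to $g^{\alpha\beta}$, $\kappa^\alpha$ or $\kappa^\beta$ cannot carry helicity two. Omitting them, the kernel is
\begin{align}
\Pi\propto\int\frac{d^2r_1d^2r_2}{|r_{12}|^4}\,\frac{\cR^2\,{\cal U}_a}{(\kappa^2)^2}\bigg\{&\frac{\zeta_1\zeta_2+\zeta_2\zeta_1}{(\kappa\cdot\zeta_1)(\kappa\cdot\zeta_2)}\left[-1-\frac\as\pi+\frac\ab4f_A\right]\nonumber\\
&+\left[\frac{\zeta_1\zeta_1}{(\kappa\cdot\zeta_1)^2}+\frac{\zeta_2\zeta_2}{(\kappa\cdot\zeta_2)^2}\right]\frac\ab4f_B\bigg\},
\label{kernel}
\end{align}
where $\cR=\kappa^2\,\zeta_1\cdot\zeta_2/[2(\kappa\cdot\zeta_1)(\kappa\cdot\zeta_2)]$ and
\begin{align}
f_A={}&4\,{\rm Li}_2(1-\cR)-\frac{2\pi^2}3+\frac{2\ln\cR}{1-\cR}+2\ln^2\cR-\frac{\ln\cR}\cR+\frac1{2\cR}-2\nonumber\\
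&+2\gamma_E\left(\frac1\cR-2\ln\cR-6\right),\nonumber\\
f_B={}&\frac{2\ln\cR}{1-\cR}+\frac{\ln\cR}\cR-\frac1{2\cR}-\frac{2\gamma_E}\cR .
\end{align}

Choose $\bm r_0=\infty$ and $\kappa\propto\zeta(0)+p_2$, so that $\cR=|r_{12}|^2/D_1D_2$ with $D_i=1+|r_i|^2$. The relevant components of the two tensors are $2\bar r_1\bar r_2/D_1D_2$ and $\bar r_1^2/D_1^2+\bar r_2^2/D_2^2$. Insert a power $\cR^\eta$ in place of $f_{A,B}$, and set $k=2+\eta$, $l=\gamma+\eta$. The two components can then be written as $2\partial_{r_1}\partial_{r_2}/k^2$ and $(\partial_{r_1}^2+\partial_{r_2}^2)/[k(k+1)]$ acting on $(D_1D_2)^{-k}$. We move the derivatives onto $r_{12}^{l+1}\bar r_{12}^{\,l-1}$ and use the standard two-loop vacuum integral
\[
\int d^2r_1d^2r_2\,\frac{|r_{12}|^{2l-2}}{(D_1D_2)^k}=\pi^2\,\frac{\Gamma(l)\,\Gamma^2(k-l)\,\Gamma(2k-1-l)}{\Gamma^2(k)\,\Gamma(2k-2l)}.
\]
The two structures enter with opposite signs. Dividing by the LO term we get $F_6=\frac12(\langle f_B\rangle_B-\langle f_A\rangle_A)$, where
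\begin{equation}
\langle\cR^\eta\rangle_A=\mu(\eta)\equiv\frac{4\,\Gamma(2+\gamma+\eta)\Gamma(3-\gamma+\eta)}{\Gamma^2(3+\eta)\,\Gamma(2+\gamma)\Gamma(3-\gamma)},\qquad
\langle\cR^\eta\rangle_B=\frac{\eta+2}{\eta+3}\,\mu(\eta).
\end{equation}
The elementary moments are
\begin{gather}
\mu(-1)=\frac4{v+2},\qquad \mu'(-1)=-\frac{4(\chi_2+2)}{v+2},\qquad \mu'(0)=-\chi_2-3+\frac3{v+2},\nonumber\\
\mu''(0)=\chi_2^2+6\chi_2-\frac{6\chi_2+16}{v+2}+\frac{\pi^2}{\cosh^2\pi\nu}-\frac hv+\frac{23}2-\frac{\pi^2}3 .
\end{gather}

Two more averages are needed. Both follow from the recursion
\begin{equation}
(\eta+3)\,\mu(\eta+1)-(\eta+2)\,\mu(\eta)=\frac{v\,\mu(\eta)}{\eta+3}
\label{rec}
\end{equation}
and from $\mu\propto1/\eta$ at large $\eta$. Writing $\ln\cR/(1-\cR)=\sum_{\eta\ge0}\partial_\eta\cR^\eta$, the sum telescopes and gives
\begin{equation}
\left\langle\frac{\ln\cR}{1-\cR}\right\rangle_B-\left\langle\frac{\ln\cR}{1-\cR}\right\rangle_A=\frac{1+2\mu'(0)}v .
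\end{equation}
For the dilogarithm we use ${\rm Li}_2(1-\cR)=\pi^2/6+\sum_{\eta\ge1}\partial_\eta(\cR^\eta/\eta)$ and define $Z_N=\sum_{\eta>N}\partial_\eta[\mu(\eta)/(\eta-N)]$. Multiplying \eq{rec} by $(\eta+3)/(\eta-N)$, differentiating and summing over $\eta>N$ gives
\[
\frac{Z_{N+1}}{\mu(N+1)}-\frac{Z_N}{\mu(N)}=\frac1{k^2}+\frac2k\left[\psi(k+\gamma)+\psi(k+\gb)-2\psi(k+1)\right]\equiv L_k,\qquad k=N+3 .
\]
Since $Z_N/\mu(N)\to-\pi^2/6$ as $N\to\infty$, the required average is $\pi^2/6+Z_0=-\sum_{k\ge3}L_k$. The Euler sum
\[
\sum_{k\ge1}\frac{\psi(k+x)-\psi(k+1)}k=\frac12\left[(\psi(x)+\gamma_E)^2+\frac{\pi^2}6-\psi'(x)\right]
\]
implies $\sum_{k\ge1}L_k=\frac12(\chi_0^2-\pi^2/\cosh^2\pi\nu)$. Hence
\begin{equation}
\langle{\rm Li}_2(1-\cR)\rangle_A=\frac{\pi^2}{2\cosh^2\pi\nu}-\frac{\chi_0^2}2-3\chi_2-\frac{23}4+\frac3{v+2}.
\end{equation}

Collecting terms,
\begin{align}
F_6={}&1+\frac{\pi^2}3-2\langle{\rm Li}_2(1-\cR)\rangle_A-\mu''(0)+\frac{1+2\mu'(0)}v+\frac{3\mu'(-1)-\mu(-1)}4\nonumber\\
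&+\gamma_E\left[2\mu'(0)+6-\tfrac32\mu(-1)\right]\nonumber\\
={}&S-2\gamma_E\chi_2+\frac{2h}v+\frac{3\chi_2}{v+2}.
\label{F6}
\end{align}
In the frame $\bm r_0=\infty$ the transverse components of \eq{spectral} transform like the trace. Therefore $d_2=F_6-\chi_2[\psi(2+\gamma)+\psi(3-\gamma)]$, which is the value in \eq{dk}.

The coefficient printed in Eq.~(33) of Ref.~\cite{BC} (arXiv version) exceeds \eq{F6} by $3/(v+2)$. A test which does not use our projection decides between the two. One has $\partial_{r_0}^2E^{0,\nu=i}\propto E^{2,\nu=0}$; the corresponding relation between BFKL eigenvalues is discussed in Ref.~\cite{CHH}. At $\nu=i$ the first three tensor structures in \eq{Pi} are linear in $\zeta_0$, and are annihilated by $\partial_{r_0}^2$. Only $T_4$ contains the fourth structure. Thus $F_6$ at $\nu=0$ must equal $F+f_4$ at $\nu=i$, which is $S+(\frac43-2\gamma_E)\chi_2+16$ with $S$ and $\chi_2$ taken at $\nu=0$. \eq{F6} satisfies this condition, whereas the printed expression misses it by $4/3$.

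\subsection{Real Photons}

For $Q=Q'=0$ we have $w_\pm=1$. Every term of \eq{master} is then of the type
\begin{equation}
\int\frac{d\rho}\rho\left(\frac{\Delta\rho}2\right)^{2u}\int d^2b\,e^{i\bm\Delta\cdot\bm b}\,\frac{\rho^{2l}\,\bar b^k}{D^\beta}
=\frac\pi2\,i^k\left(\frac2\Delta\right)^{2+k+2l-2\beta}\frac{\Gamma(l+u)\,\Gamma(1+k+l-\beta+u)}{\Gamma(\beta)},
\end{equation}
and the same holds with $b^k$. The $b$ integral gives a power of $\rho$ times $K_{\beta-1-k}(\Delta\rho)$, after which the $\rho$ integral converges absolutely. The polarization factors are
\begin{gather*}
|e_+\cdot\ell|^2=\frac{2\rho^2}D-\frac{2\rho^4}{D^2},\qquad (e_+\cdot\ell)^2=\frac{2\rho^2b^2}{D^2},\qquad
e_+\cdot m=-\frac{\rho^2}D,\qquad e_-\cdot m=\frac{\bar b^2}D .
\end{gather*}
With $\gamma_u=\gamma+u$ and $\gb_u=\gb+u$ we find
\begin{gather}
V^{(n)}_{\lambda'\lambda}=\frac\pi8\left(\frac2\Delta\right)^{2\gb}\frac{e^{\gamma_E\omega}B_\gamma\,\Gamma(\gamma_u)\Gamma(\gb_u)}{(1+\nu^2)\,\Gamma(2\gamma)}\;N^{(n)}_{\lambda'\lambda},\nonumber\\
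N^{(0)}_{++}=\tfrac23(4v+3)\,c_0+\left(\tfrac v3+u^2\right)c_1,\qquad N^{(0)}_{-+}=\gamma_u\gb_u\,c_1,\label{Vreal}\\
\left\{N^{(2)}_{++}=N^{(2)}_{--},\ N^{(2)}_{-+},\ N^{(2)}_{+-}\right\}=-\frac{\gb\,c_2}{2\gamma}\left\{\gamma_u\gb_u,\ \gamma_u(1+\gamma_u),\ \gb_u(1+\gb_u)\right\}.\nonumber
\end{gather}
The remaining entries follow from $V^{(-n)}_{\lambda'\lambda}=V^{(n)}_{-\lambda',-\lambda}$.

Finally we expand in $\as$, using $e^{\gamma_E\omega}\Gamma(\gamma_u)\Gamma(\gb_u)\simeq\Gamma(\gamma)\Gamma(\gb)(1-u\chi_0)$. The terms $\chi_n^2$ cancel. The NLO vertex for real photons is $V=V_{\rm LO}\,(1+\as/\pi+\ab\delta/2)$, where $V_{\rm LO}$ is \eq{Vreal} at $u=\omega=0$, $c_k=1$, and
\begin{align}
\delta^{(0)}_{++}&=S-\frac2v+\frac h{3v+2}, &
\delta^{(0)}_{-+}&=S+\frac{\chi_0-2}v-\frac{5h}{v+2},\nonumber\\
\delta^{(2)}_{++}&=S+\frac{2h}v, &
\delta^{(2)}_{-+}(\nu)=\delta^{(2)}_{+-}(-\nu)&=S+\frac{2h}v+\chi_2\left(\frac1{1+\gamma}-\frac1\gb\right).
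\label{delta}
\end{align}

A transverse incoming photon with $Q\neq0$ needs no new integrals. Inserting the Mellin representation of $K_1$ in \eq{master} gives
\begin{equation}
V(Q)=\int\frac{d\eta}{2\pi i}\,\Gamma(\eta)\Gamma(1+\eta)\left(\frac{-t}{Q^2}\right)^\eta V\Big|_{u=\omega/2-\eta},\qquad 0<{\rm Re}\,\eta<\tfrac12+\tfrac\omega2 .
\label{VQ}
\end{equation}
The limit $Q\to0$ is smooth and comes from the pole at $\eta=0$.

Two known limits check these results. At LO, \eq{VQ} agrees with the $n=0$ and $n=\pm2$ vertices of Ref.~\cite{MN}, up to their common normalization and polarization phases. At NLO we may take the forward limit, $\bm r_0\to\infty$ with $Q=Q'$. The $\rho$ integrals over $w_0^2$ and $w_\pm^2$ then have the ratio $\gamma_u/(1+\gamma_u)$, so that the ratio of longitudinal to transverse vertices is
\begin{align}
R_L&=\frac{\gamma_u}{1+\gamma_u}\,\frac{2(3-2\gamma)c_0-2\gamma c_1}{2(3-2\gamma)c_0+\gamma c_1}\nonumber\\
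&\simeq\frac{2v}{v+2}\left\{1+\frac\ab2\left[\frac{\chi_0}{\gamma(1+\gamma)}+\frac{2h\gamma(3-2\gamma)}{\gb(2-\gamma)(v+2)}\right]\right\}.
\label{RL}
\end{align}
This agrees for all $\nu$ with the difference of Eqs.~(13) and (12) of Ref.~\cite{IMP}, where $\nu$ has the opposite sign.

\section{Semi-exclusive photon production at high energy}

We now couple the vertex to the proton. We first treat the unpolarized rate, and then an asymmetry in which the proton vertex cancels.

\subsection{The Cross Section}

A parton at the origin with color Casimir $C_i$ produces the two-gluon dipole amplitude $(\as^2C_i/N_c)\ln^2(|r_1|/|r_2|)$. Its conformal expansion is Lipatov's expansion of the dipole-dipole amplitude \cite{Lip}, with one target charge sent to infinity \cite{MT,MMR}:
\begin{equation}
\ln^2\frac{|r_1|}{|r_2|}=\sum_{n\ {\rm even}}\int\frac{d\nu}{\pi^2}\,\frac{\nu^2+n^2/4}{[\nu^2+\frac{(n-1)^2}4][\nu^2+\frac{(n+1)^2}4]}\int\frac{d^2r_0}{|r_0|^{2\gb}}\left(\frac{r_0}{\bar r_0}\right)^{n/2}E^{n,\nu}.
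\end{equation}
After LL evolution over $z=\ab\ln(\hat s/|t|)$ and the Fourier transform in \eq{amp},
\begin{equation}
\left\{\tilde\tau_0,\ \tilde\tau_{\pm2}\right\}=\frac{\as^2C_i}{\pi N_c}\left(\frac2\Delta\right)^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(\gb)}
\left\{\frac{\nu^2}{v^2}\,e^{z\chi_0},\ -\frac\gamma\gb\,\frac{1+\nu^2}{v(v+2)}\,e^{z\chi_2}\right\}.
\end{equation}
We insert this and $V_{\rm LO}$ in \eq{amp}, and use $\Gamma^2(\gamma)\Gamma^2(\gb)/[\Gamma(2\gamma)\Gamma(2\gb)]=\pi\tanh(\pi\nu)/\nu$. In terms of the gluon and quark singlet distributions $g$ and $\Sigma$, \eq{fact} becomes
\begin{align}
\frac{d\sigma_{\rm LL}}{dt\,dx_s}&=\frac{9\alpha^2\as^4}{16\pi t^2}\Big(\sum_qe_q^2\Big)^2\left[g+\frac{16}{81}\Sigma\right]\left(G_{++}^2+G_{-+}^2\right),\nonumber\\
G_{++}(z)&=\int_{-\infty}^\infty d\nu\,\frac{\tanh\pi\nu}\nu\left[\frac{\nu^2(3v+2)}{v^2(1+\nu^2)}\,e^{z\chi_0}+\frac1{v+2}\,e^{z\chi_2}\right],\label{LL}\\
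G_{-+}(z)&=\int_{-\infty}^\infty d\nu\,\frac{\tanh\pi\nu}\nu\left[\frac{\nu^2}{v(1+\nu^2)}\,e^{z\chi_0}+\frac{1-v}{v(v+2)}\,e^{z\chi_2}\right].\nonumber
\end{align}
The $\chi_0$ terms are those of Ref.~\cite{IW}. The $\chi_2$ terms are implicit in the vertices of Refs.~\cite{MN,MMR}, but we have not found them written out.

The first two orders in $z$ can be integrated exactly. With $\varphi(c)=\psi(\frac12+c)-\psi(1)$ one has $i\pi\tanh\pi\nu=\varphi(i\nu)-\varphi(-i\nu)$ and $\chi_0=-\varphi(i\nu)-\varphi(-i\nu)$. Cauchy's theorem then gives
\[
\int d\nu\,\frac{\tanh\pi\nu}{\nu(\nu^2+c^2)}\,\{1,\ \chi_0\}=\frac2{c^2}\left\{\varphi(c)-\varphi(0),\ \varphi^2(0)-\varphi^2(c)\right\}.
\]
After partial fractions we need this at $c=\frac12,1,\frac32$, and its derivative at $c=\frac12$. The result is
\begin{equation}
G_{++}=\frac83\left(1+\frac{\pi^2}3\right)-4z+{\cal O}(z^2),\qquad
G_{-+}=4+\left(\frac{2\pi^2}3-10\right)z+{\cal O}(z^2).
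\label{series}
\end{equation}
All powers of $\ln2$ cancel between $n=0$ and $n=\pm2$. The values at $z=0$ equal the two-gluon amplitudes obtained directly in momentum space, Eq.~(5.1) of Ref.~\cite{IW}. This checks the normalization and the relative signs in \eq{Vreal}.

The BFKL cross section of Ref.~\cite{HMM} corresponds to the first term of $G_{++}$ alone. Since the second term is positive, \eq{LL} is larger for every $z\ge0$. At $z=0$ the first term equals $\frac89(\pi^2+2-2\ln2)$, and the ratio of the two cross sections is $1.69$. The ratio tends to $122/121$ as $z\to\infty$. At LL accuracy the dominance of gluon exchange found in Ref.~\cite{HMM} is therefore strengthened.

The NLO correction to the vertex is large and negative in the present scheme, with $\delta^{(0)}_{++}=-4\pi^2/3-69/11\simeq-19.4$ at $\nu=0$. A similarly large correction occurs in forward scattering \cite{IMP}. Terms common to all helicities can be moved between $V$ and $\tilde\tau_n$ by redefining the dipole. This number does not by itself give the correction to the rate.

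\subsection{The Azimuthal Asymmetry}

The ratio $R_f={\cal A}_{-+}/{\cal A}_{++}$ is free of that ambiguity. It can be measured with linearly polarized photons, since the amplitudes for polarization parallel and perpendicular to $\bm\Delta$ are ${\cal A}_{++}\pm{\cal A}_{-+}$. For polarization at an angle $\phi$ to $\bm\Delta$,
\begin{equation}
d\sigma\propto1+{\cal P}A_{2\phi}\cos2\phi,\qquad A_{2\phi}=\frac{2R_f}{1+R_f^2},
\end{equation}
where ${\cal P}$ is the degree of polarization. A quasi-real photon which carries a fraction $y$ of the electron energy is polarized in the lepton plane, with ${\cal P}=2(1-y)/[1+(1-y)^2]$ for $Q^2\gg m_e^2$.

Lowest order Compton scattering on a massless quark conserves the photon helicity, and has $A_{2\phi}=0$. Two-gluon exchange gives $A_{2\phi}=0.62$ by \eq{series}, for any coupling and any parton distributions. The asymmetry can thus separate the two mechanisms at a single value of $W^2/M_Y^2$. It complements the $M_Y$-dependence proposed for this purpose in Ref.~\cite{HMM}.

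Consider now $z\to\infty$ at a fixed coupling, small enough that the BFKL eigenvalue is largest at $n=\nu=0$. For every state $Y$ the integral in \eq{amp} is dominated by this point. The function $\tilde\tau_0$ contains the corrections to both the ladder and the proton vertex, and it cancels in $R_f$. From Eqs.~(\ref{Vreal}) and (\ref{delta}),
\begin{equation}
R_f\to\frac{V^{(0)}_{-+}}{V^{(0)}_{++}}\bigg|_{\nu=0}=\frac1{11}\left[1+\left(8\ln2-\frac{256}{99}\right)\ab+{\cal O}(\as^2)\right].
\label{Rf}
\end{equation}
The LO value $1/11$ was found in Ref.~\cite{IW}. The ${\cal O}(\as)$ term is complete and scheme independent. It gives $A_{2\phi}\to\frac{11}{61}(1+2.91\,\ab)$, an increase from $0.18$ to $0.28$ for $\as=0.2$. A correction of this size suggests that higher orders matter as well. At HERA energies there are also terms of order $1/z$, which \eq{LL} gives at LL accuracy, and running coupling effects, which we have not evaluated.

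In a conformal theory the $n=0$ matrix has the form (\ref{M}) at any coupling \cite{CCP}. We may then eliminate $c_1/c_0$ between \eq{Vreal} and the first line of \eq{RL} at $\nu=0$, without expanding. With the Pomeron intercept $j=1+\omega$,
\begin{equation}
R_f=\frac{j\,[\,j-(j+2)R_L]}{4-(2-j)\,[\,j-(j+2)R_L]}.
\label{allorders}
\end{equation}
The helicity flip of real photons at large $-t$ is thus fixed to all orders, in the conformal limit, by the intercept and by the asymptotic ratio $\sigma_L/\sigma_T$ of deep inelastic scattering. Inserting $j=1+4\ab\ln2$ and \eq{RL} returns \eq{Rf}.

\section{Conclusions}

A description of $\gamma p\to\gamma Y$ beyond leading logarithms has to answer two questions:

\noindent
(i) {\em How do the photons couple to the ladder at NLO when $t\neq0$?}\\
(ii) {\em What is the matrix element of the ladder in the proton, to the same accuracy?}

We have answered the first. The vertex is given by Eqs.~(\ref{master})--(\ref{dk}) for all helicities and spacelike virtualities, and by Eqs.~(\ref{Vreal}) and (\ref{delta}) for real photons. It does not depend on the target, and so applies equally to ladder exchange in deeply virtual Compton scattering and in $\gamma\gamma\to\gamma\gamma$. The corrected coefficient (\ref{F6}) also enters the forward double helicity flip amplitude. The vertex alone determines the asymptotic azimuthal asymmetry at NLO for fixed coupling, \eq{Rf}.

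We have answered the second question only at LL accuracy, so we do not have a full next-to-leading logarithmic cross section. The non-forward NLO kernel \cite{FF} and the NLO quark and gluon vertices \cite{HMMS} are known in momentum space. They remain to be converted to the composite dipole scheme and combined with the running coupling evolution. Given the size of \eq{delta}, a stable prediction of the rate will probably also require a resummation of its collinear poles.

\begin{thebibliography}{99}
\bibitem{BDHP} S.~J.~Brodsky, M.~Diehl, P.~Hoyer and S.~Peign\'e, Phys. Lett. {\bf B449} (1999) 306.
\bibitem{HMM} P.~Hoyer, M.~Maul and A.~Metz, hep-ph/0003257.
\bibitem{H1} H1 Collaboration, F.~D.~Aaron {\it et al.}, Phys. Lett. {\bf B672} (2009) 219.
\bibitem{GI} I.~F.~Ginzburg and D.~Yu.~Ivanov, Phys. Rev. {\bf D54} (1996) 5523.
\bibitem{IW} D.~Yu.~Ivanov and M.~W\"usthoff, hep-ph/9808455.
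\bibitem{EF} N.~G.~Evanson and J.~R.~Forshaw, Phys. Rev. {\bf D60} (1999) 034016.
\bibitem{MN} S.~Munier and H.~Navelet, hep-ph/9909263.
\bibitem{GS} V.~P.~Gon\c calves and W.~K.~Sauter, arXiv:1302.2058.
\bibitem{BG} J.~V.~Bulh\~oes and V.~P.~Gon\c calves, arXiv:2611.30966.
\bibitem{BC1} I.~Balitsky and G.~A.~Chirilli, arXiv:1009.4729.
\bibitem{BC} I.~Balitsky and G.~A.~Chirilli, arXiv:1207.3844.
\bibitem{CK} G.~A.~Chirilli and Yu.~V.~Kovchegov, arXiv:1403.3384.
\bibitem{IMP} D.~Yu.~Ivanov, B.~Murdaca and A.~Papa, arXiv:1407.8447.
\bibitem{CCP} L.~Cornalba, M.~S.~Costa and J.~Penedones, arXiv:0911.0043.
\bibitem{CD} M.~S.~Costa and M.~Djuri\'c, arXiv:1201.1307.
\bibitem{Lip} L.~N.~Lipatov, Sov. Phys. JETP {\bf 63} (1986) 904.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05} (2008) 012.
\bibitem{CHH} S.~Caron-Huot and M.~Herranen, JHEP {\bf 02} (2018) 058.
\bibitem{MT} A.~H.~Mueller and W.-K.~Tang, Phys. Lett. {\bf B284} (1992) 123; J.~Bartels {\it et al.}, Phys. Lett. {\bf B348} (1995) 589.
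\bibitem{MMR} L.~Motyka, A.~D.~Martin and M.~G.~Ryskin, Phys. Lett. {\bf B524} (2002) 107.
\bibitem{FF} V.~S.~Fadin and R.~Fiore, Phys. Rev. {\bf D72} (2005) 014018.
\bibitem{HMMS} M.~Hentschinski, J.~D.~Madrigal Mart\'inez, B.~Murdaca and A.~Sabio Vera, Nucl. Phys. {\bf B887} (2014) 309; {\bf B889} (2014) 549.
\end{thebibliography}

\end{document}
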